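\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZO}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\Form}{\mathsf{Form}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\GD}{\mathsf{\Gamma_2D}^{\mathsf{cc}}}
\newcommand{\wdt}{\operatorname{width}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\intropart}[1]{\phantomsection\addcontentsline{toc}{subsection}{#1}\subsubsection*{#1}}

\title{An Optimal No-Go Theorem for Semidefinite\\ Relaxations of Communication Complexity}
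\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of a communication lower bound survives when the existence of a protocol is written as a quadratic feasibility problem and then relaxed to a semidefinite one. The no-go theorem of Dvo\v r\'ak, Loff and Sherif says that every natural relaxation of this kind solves all $n$-bit Karchmer--Wigderson games in depth $(\log n)^{O(1)}$. We determine the correct depth, up to lower-order terms.

If the formalization can be justified using polynomials of degree $D$, we show that its relaxation solves all such games in depth $(1+o(1))(2\log n+\log D)$. No duality hypothesis is needed. We also show that both coefficients are optimal. In terms of proof complexity, the sum-of-squares degree needed to rule out formulas of depth $d$ is at least $2^{d-o(d)}/n^2$ for every function, and, when $d\le n/2$, it is at most $d^{O(1)}(1+2^d/n^2)$ for most functions. So degree $n^{o(1)}$ is enough for Khrapchenko's quadratic bound, and for no bound of the form $n^{2+\varepsilon}$.

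We then give sharper results for the two models which those authors introduced. Every Karchmer--Wigderson game has a two-round $\gamma_2$ protocol with $\frac{\pi^2}{4}n^2+O(n)$ leaves, and parity needs $n^2$ leaves. This answers, in the negative, their question of whether the model can yield super-cubic formula lower bounds. The $\gamma_2$ communication complexity of a Boolean function is determined to within one bit by its $\gamma_2$ norm. Finally, quantum lab protocols compute every function with $k$ output bits using $2k+2$ measurements, and four measurements are necessary when $k=1$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A convex relaxation offers a trade. Lower bounds against the relaxed model come with short certificates, but the relaxed model may be so strong that there is little left to certify. Dvo\v r\'ak, Loff and Sherif \cite{DLS} studied this trade for communication protocols. They express the existence of a protocol with a given tree as a homogeneous quadratic feasibility problem (HQFP). Replacing scalars by vectors turns it into a semidefinite feasibility problem (SDFP), whose solutions are the protocols of a new model.

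The test case is the Karchmer--Wigderson game $\KW_f$ of a function $f:\ZO^n\to\ZO$, whose communication complexity is the formula depth of $f$ \cite{KW}. Khrapchenko \cite{Khr} proved a lower bound of $2\log n$ for parity, and H\aa stad \cite{Has} proved $(3-o(1))\log n$ for Andreev's function. In this paper we find where the semidefinite approach stops. It reaches the first of these bounds, and it gets a constant factor further only if polynomials of degree $n^{\Omega(1)}$ are built into the formalization.

\intropart{The No-Go Theorem}

The no-go theorem of \cite[Theorem 6.5]{DLS}\footnote{Statements from \cite{DLS} are numbered as in the full version.} concerns HQFPs whose variables are low-degree polynomials in the gate values of a formula, and whose equations have low-degree derivations from the fact that the formula computes $f$. If these degrees are $o(n)$, and if the relaxation obeys the Berman--Ben-Israel criterion for strong duality, then the relaxed model solves $\KW_f$ in depth $\log^c n$, for a large constant $c$. The authors expected that the depth could be improved to $O(\log n)$.

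We prove (Theorem~\ref{thm:nogo}) that for formalizations of any degree $D$, and without the duality criterion, it suffices to take depth
\begin{equation}\label{eq:depth}
2\log n+\log D+O\bigl(\log^{4/5}(nD)\bigr).
\end{equation}
The protocol tree depends only on $n$ and $D$. The particular trees used in \cite{DLS} have an indexing gadget at every leaf, which adds $\log n+O(1)$ to the depth. So, for their trees and their range of degrees, $\log^c n$ becomes $(4+o(1))\log n$ (Corollary~\ref{cor:dls}).

We also prove a converse (Theorem~\ref{thm:converse} and Corollary~\ref{cor:optimal}). For $\log^7 n\le D\le 2^{n/4}$, there is a formalization of degree $D$ whose relaxation needs depth
\[
2\log n+\log D-O\bigl(\log\log(nD)\bigr)
\]
for most $f$, whichever tree is used. Hence only the error term in \eqref{eq:depth} can be improved.

\intropart{Connection with Proof Complexity and Earlier Barriers}

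Quadratic barriers are known for particular relaxations. Karchmer, Kushilevitz and Nisan \cite{KKN} found one for their linear program, and Hrube\v s, Jukna, Kulikov and Pudl\'ak \cite{HJKP} extended it to all convex rectangle measures. For the sum-of-squares proof system (SoS), Austrin and Risse \cite{AR} showed that ruling out circuits of size $s$ takes degree $\Omega_\varepsilon(s^{1-\varepsilon})$, once $s$ exceeds a polynomial in $n$ that depends on $\varepsilon$. The no-go theorem of \cite{DLS} adapts their proof to formulas. These SoS results do not locate the threshold in the range $n^2\le s\le n^3$, which is where the known formula lower bounds lie.

Our two theorems say that the SoS degree needed to rule out balanced formulas of size $s\ge n^2$ is $s/n^2$, up to a factor $s^{o(1)}$. The lower bound holds for every function, and the upper bound holds for most functions when $s\le2^{n/2}$. For example, in the encoding of Section~\ref{sec:prelim}, Khrapchenko's bound has a proof of degree $O(\log n)$, whereas H\aa stad's bound needs degree $n^{1-o(1)}$.

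Like \cite{AR}, we make the formula look up entries in several tables and output their parity, and we apply the argument of Grigoriev \cite{Gri} and Schoenebeck \cite{Sch} to the resulting linear system. The positions looked up must form an expander. Expanders that are cheap to evaluate have been studied for hashing \cite{Sie,CPT} and in connection with natural proofs \cite{OST}. Our difficulty is the budget. When $D=n^{o(1)}$ we need about $n$ tables, and already the parity of $n$ bits costs size $n^2$. So the computation of the positions must be shared among the tables.

We share it along a tree. A few dense parities near the root separate inputs which are close to each other. Many sparse parities near the leaves separate inputs which are far apart. Using one density for each range of distances is an idea from the encoding circuits of G\'al et al.\ \cite{GHKPV}. To get the coefficient $1$ in front of $\log D$, we let the choice of later parities depend on the values of earlier ones. This adds nothing to the depth, and it supplies enough independent randomness for a union bound.

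For the converse, we carry out a shrinkage argument inside SoS. It follows H\aa stad's proof for balanced formulas, as developed by Filmus, Meir and Tal \cite{FMT}.

\intropart{\texorpdfstring{$\gamma_2$}{gamma-2} Communication}

The first model of \cite{DLS} is that of $\gamma_2$ protocols. They solve every $\KW_f$ in this model by binary search, with about $n^{4.45}$ leaves, and they ask whether the model might still give a super-cubic lower bound on formula size. It cannot. In Section~\ref{sec:gamma} we give an explicit two-round protocol with at most $\frac{\pi^2}{4}n^2+2n$ leaves and depth at most $2\lceil\log n\rceil+2$. We also show that parity needs $n^2$ leaves.

For a Boolean function $f$ whose sign matrix has $\gamma_2$ norm $\gamma$, they prove a lower bound of $\log\gamma-O(1)$ on the depth. We show that the optimal depth lies between $1+\lceil\log\gamma^2\rceil$ and $1+\lceil\log(\gamma^2+1)\rceil$.

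\intropart{Quantum Lab Protocols}

In their second model, the players take turns measuring a common quantum state, and four binary measurements suffice for every Boolean function \cite[Theorem 5.1]{DLS}. In Section~\ref{sec:lab} we show that three do not suffice. We also extend the upper bound to $k$ output bits, using three rounds and $2k+2$ measurements.

\intropart{Future directions}

\begin{itemize}
\item Can the error term in \eqref{eq:depth} be reduced to $O(\log\log(nD))$?
\item The parities in our construction are chosen at random. Can they be made explicit?
\item Can SoS of degree $n^{1+\varepsilon}$ prove a super-cubic lower bound for an explicit function? Our converse shows that it does so for most functions.
\item The worst-case number of leaves of a $\gamma_2$ protocol for $\KW_f$ is between $n^2$ and $(\frac{\pi^2}{4}+o(1))n^2$. What is the right constant?
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

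Logarithms are in base $2$. A formula is a binary tree of AND and OR gates with literals or constants at the leaves, and its size is its number of leaves. The children of a node $t$ are $t0$ and $t1$. A formula is \emph{alternating} if its tree is complete and of even depth, and its layers are OR, AND, OR, \dots, starting from the root. In $\KW_f$, Alice has $x\in f^{-1}(1)$, Bob has $y\in f^{-1}(0)$, and they must output an $i$ with $x_i\ne y_i$.

\subsubsection*{Pseudo-expectations}

Take a system of polynomial equations $q=0$, called axioms, which includes $v^2-v=0$ for every variable $v$. For even $D\ge2$, a \emph{degree-$D$ pseudo-expectation} is a linear functional $\pE$ on the polynomials of degree at most $D$ such that
\begin{itemize}
\item $\pE[1]=1$, and $\pE[p^2]\ge0$ whenever $\deg p\le D/2$;
\item $\pE[hq]=0$ whenever $q$ is an axiom and $\deg(hq)\le D$.
\end{itemize}
The \emph{SoS degree} of the system is the least even $D$ for which no such functional exists. By duality this is the usual degree of SoS refutations (see \cite{FKP}), but we will only work with pseudo-expectations.

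The form $\pE[pp']$ obeys the Cauchy--Schwarz inequality. By the Boolean axioms, $\pE[p]$ depends only on the function that $p$ induces on Boolean assignments. If this function is non-negative and depends on at most $D/2$ variables, then it is a square, and so $\pE[p]\ge0$.

\subsubsection*{Templates}

A \emph{template} $\Theta$ is a binary tree of AND and OR gates, together with a non-empty set of allowed labels $\Lambda_\ell\subseteq\{0,1,x_1,\neg x_1,\dots,x_n,\neg x_n\}$ for each leaf $\ell$.

\begin{definition}
The system $\Form(\Theta,f)$ has Boolean variables $\Out_x(t)$, for each $x\in\ZO^n$ and each node $t$, and $\Sel(\ell,a)$, for each leaf $\ell$ and each $a\in\Lambda_\ell$. Its other axioms are
\begin{align*}
\Out_x(\mathrm{root})&=f(x),\\
\Out_x(t)&=\Out_x(t0)\Out_x(t1)&&\text{at AND gates},\\
1-\Out_x(t)&=(1-\Out_x(t0))(1-\Out_x(t1))&&\text{at OR gates},
\end{align*}
and, at each leaf,
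\[
\sum_a\Sel(\ell,a)=1,\qquad \Sel(\ell,a)\Sel(\ell,a')=0\ \ (a\neq a'),\qquad \Sel(\ell,a)\bigl(\Out_x(\ell)-a(x)\bigr)=0.
\]
We write $\Form_d(f)$ when $\Theta$ is alternating of depth $d$ and allows every label at every leaf.
\end{definition}

A \emph{protocol template} is one in which each $\Lambda_\ell$ consists of both constants and at most one literal. It describes a protocol structure, where Alice speaks at OR gates and Bob at AND gates. A leaf may be reached only if it has a literal that is true on $x$ and false on $y$, and it then outputs the index of that literal. By the Karchmer--Wigderson correspondence, $\Form(\Theta,f)$ is satisfiable exactly when $\KW_f$ has a protocol with this structure.

\subsubsection*{HQFPs, and the degree of a formalization}

An HQFP is a system of linear equations in the pairwise products $u_iu_j$ of real variables. Its \emph{relaxation} is the SDFP that asks for vectors whose inner products satisfy the same equations.

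\begin{definition}
An HQFP has \emph{degree $D$ over} a system of axioms if its variables can be replaced by polynomials of degree at most $D/2$, so that each of its equations takes the form $\sum_jh_jq_j=0$, where the $q_j$ are axioms and $\deg(h_jq_j)\le D$.
\end{definition}

In \cite{DLS}, the axioms describe the gate values of a \emph{simplified circuit} computing $f$. This is a complete tree with alternating layers, whose leaves are replaced by indexing gadgets of depth $\log n+O(1)$. The index bits of a gadget, which are left unset, choose a literal or a constant. An HQFP that is $(c_1,c_2)$-contrived in the sense of \cite[Definition 6.4]{DLS} has degree $D$ over those axioms for every $D\ge2c_1+c_2$.

\section{The No-Go Theorem}\label{sec:nogo}

Here is our main result.

\begin{theorem}[No-go theorem]\label{thm:nogo}
There is a constant $C$ such that the following holds. Let $n\ge2$, and let $D\ge2$ and $d$ be even integers with
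\[
d\ge2\log n+\log D+C\log^{4/5}(nD).
\]
Then there is an alternating protocol template $\Theta$ of depth $d$ such that, for every $f:\ZO^n\to\ZO$:
\begin{enumerate}
\item[(a)] $\Form(\Theta,f)$ has a degree-$D$ pseudo-expectation, and so does $\Form_d(f)$.
\item[(b)] Every HQFP of degree $D$ over $\Form(\Theta,f)$ has a feasible relaxation.
\end{enumerate}
In particular, for all $f$ and all even $d$, the SoS degree of $\Form_d(f)$ is at least $2^{d-Cd^{4/5}}/n^2$.
\end{theorem}

\begin{corollary}\label{cor:dls}
Let $n,D,d$ be as above, with $D\ge2c_1+c_2$. Take a $(c_1,c_2)$-contrived HQFP for $\KW_f$ whose simplified circuit has more than $d$ layers above the gadgets. Then its relaxation is feasible.
\end{corollary}

In Section~\ref{sec:hash} we construct the hash functions that give the positions in the tables. In Section~\ref{sec:formula} we turn them into a formula. In Section~\ref{sec:pseudo} we define the pseudo-expectation and prove both statements.

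\subsection{Isolating Points with Sparse Parities}\label{sec:hash}

Let $n,R\ge2$. Let $\lambda$ be an even integer, larger than a suitable absolute constant, such that $nR\le2^{\lambda^5}$. Put
\[
K=2^{\lambda^4},\quad g=2^{\lambda^3},\quad \delta=2^{-6\lambda^2},\quad c=\lambda^3+7\lambda^2,\quad r=2^c,\quad B=16\lambda,\quad M=K^2r^B.
\]
Let $L$ be the least integer with $K^L\ge n$, so that $1\le L\le\lambda$. There will be $L$ \emph{levels} $i=0,\dots,L-1$. Level $i$ is responsible for Hamming distances between $w_i=K^i/(6\lambda^5)$ and $K^{i+1}$.

A \emph{level-$i$ map} is a linear map $\F_2^n\to\F_2^c$ that depends on at most $m_i=\lceil nK^{1-i}\rceil$ coordinates. A \emph{level-$i$ seed} is an element of $V_i=[M]\times[K]^i$. For $v\in V_i$ and $j\le i$, we write $v|j$ for the prefix of $v$ in $V_j$.

A \emph{schedule} is a sequence of levels $i_1,\dots,i_S$ with
\[
i_1=0,\qquad i_S=L-1,\qquad i_{s+1}-i_s\in\ZO,\qquad S\le L+\log_gR.
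\]
The indices $s$ are called \emph{stages}. We have $S\le2\lambda^2$, and there are at most $2^{2\lambda^2}$ schedules.

Let $b(s)$ be the largest multiple of $B$ that is smaller than $s$. A \emph{scheme} for a schedule consists of a level-$i_s$ map $h_{s,v,a}$ for each stage $s$, each seed $v\in V_{i_s}$, and each \emph{address} $a\in(\F_2^c)^{b(s)}$. For a seed $v$ of level at least $i_s$, define
\[
H_v^s(x)=(y_1,\dots,y_s),\qquad\text{where}\qquad y_j=h_{j,\;v|i_j,\;(y_1,\dots,y_{b(j)})}(x).
\]
The map $H_v^0$ is constant. We say that a map \emph{isolates $x$ in $A$} if no other point of $A$ has the same image as $x$.

\begin{lemma}\label{lem:hash}
One can choose a scheme for every schedule so that the following holds. For every non-empty $T\subseteq\F_2^n$ with $|T|\le R$, there are a schedule and a seed $v\in V_{L-1}$ such that $H_v^S$ isolates at least $\delta|T|$ points in $T$.
\end{lemma}

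The proof has two steps. The first finds a schedule that fits the geometry of $T$, and the second analyzes a single stage.

\begin{claim}\label{cl:structure}
For every such $T$ there are a schedule, a set of at least $2^{-\lambda^2}|T|$ \emph{marked} points of $T$, and families $\mathcal A_0,\dots,\mathcal A_S$, each consisting of disjoint subsets of $T$, with these properties.
\begin{enumerate}
\item[(i)] Each marked $x$ lies in a set $A_s(x)\in\mathcal A_s$, and $\{x\}=A_0(x)\subseteq\dots\subseteq A_S(x)=T$.
\item[(ii)] For $s\ge1$, each set in $\mathcal A_s$ has diameter at most $K^{i_s+1}$, has size at least $g^{s-L}$, and contains at most $g$ sets of $\mathcal A_{s-1}$.
\item[(iii)] Each marked $x$ is at distance at least $w_{i_s}$ from every point of $A_s(x)\setminus A_{s-1}(x)$.
\end{enumerate}
\end{claim}

\begin{proof}
\emph{Clusters.} We use the standard ball-growing argument \cite{Awe}. Mark all points, and let $T$ be the only level-$L$ cluster. For $i=L-1,\dots,0$, we form level-$i$ clusters inside each level-$(i+1)$ cluster $A$, as follows.

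Call all marked points of $A$ pending. While there is a pending point $x$, take the least $j\ge0$ such that the ball of radius $2(j+1)w_i$ around $x$ has at most twice as many pending points as the ball of radius $2jw_i$. Then $j\le\log R$. The pending points in the smaller ball form a core, and the points of $A$ within distance $w_i$ of the core form a new cluster. The other pending points in the larger ball lose their marks, and all points of the larger ball stop being pending.

Different cores in $A$ are more than $2w_i$ apart, so the clusters are disjoint. Each has diameter at most $(4\log R+2)w_i\le K^i$. At least half of the marks survive, and a marked point is at distance more than $w_i$ from the points of $A$ outside its cluster. Since $2w_0<1$, the level-$0$ clusters are singletons.

\emph{Regularity.} From now on we discard any cluster that has no marks. Go through $i=0,\dots,L-1$. A level-$(i+1)$ cluster containing $\rho$ level-$i$ clusters has type $j$ if $g^{j-1}\le\rho<g^j$. There are at most $\lambda^2+1$ types. Let $j_i$ be the type that holds the most marks, and erase the marks in clusters of other types. Later steps only remove whole clusters of higher levels, so they do not change the types of the remaining ones. In the end, the fraction of marked points is at least $(2\lambda^2+2)^{-L}\ge2^{-\lambda^2}$.

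\emph{Stages.} Let $\mathcal A_0$ consist of the level-$0$ clusters. The schedule spends $j_i$ stages at level $i$. Number consecutively the level-$i$ clusters inside each level-$(i+1)$ cluster. At the $a$-th of these stages, for $a<j_i$, we take the unions of those whose numbers agree modulo $g^{j_i-a}$. At the last one, $a=j_i$, we take the whole level-$(i+1)$ cluster.

Each set so formed contains at most $g$ sets of the previous stage, and at least $g^{a-1}$ level-$i$ clusters. If this is stage $s$, its size is therefore at least
\[
g^{a-1}\prod_{i'<i}g^{j_{i'}-1}=g^{s-i-1}\ge g^{s-L}.
\]
Taking $s=S$ gives $S\le L+\log_gR$. The other properties follow from those of the clusters.
\end{proof}

Now fix a schedule and a stage $s$, and write $i=i_s$ and $k=|V_i|=MK^i$. A \emph{configuration} consists of
\begin{itemize}
\item a set $A\subseteq\F_2^n$ of diameter at most $K^{i+1}$ and size at least $g^{s-L}$;
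\item at most $g$ disjoint subsets of $A$, called parts;
\item some marked points in the parts, each at distance at least $w_i$ from the points of $A$ outside its own part.
\end{itemize}
Consider the pairs $(v,x)$ with $v\in V_i$ and $x$ marked. Let $P$ count the pairs for which $H_v^{s-1}$ isolates $x$ in its part. Let $P'$ count those for which $H_v^s$ isolates $x$ in $A$.

\begin{claim}\label{cl:step}
Whatever the maps of the earlier stages are, the maps of stage $s$ can be chosen so that every configuration satisfies $P'\ge P/4-\delta k|A|$.
\end{claim}

\begin{proof}
Choose the maps independently. For each, sample $m_i$ coordinates uniformly with replacement, and apply a uniformly random linear map to the sampled bits. If $u$ has weight at least $w_i$, such a map $h$ satisfies
\[
\Pr[h(u)=0]\le\exp(-m_iw_i/n)+1/r\le\exp\bigl(-K/(6\lambda^5)\bigr)+1/r\le2/r.
\]

\emph{One configuration.} Let $N=|A|$ and $b=b(s)$. A pair $(v,x)$ counted by $P$ is \emph{light} if the fibre of $H_v^{s-1}$ through $x$ has at most $r/4$ points of $A$. Let $P_0$ be the number of light pairs. For each $v$, there are at most $4N/r$ larger fibres, and each fibre contributes at most $g$ to $P$, one for each part. Hence
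\[
P-P_0\le4gkN/r\le\delta kN.
\]
Say that a light pair \emph{succeeds} if it is counted by $P'$. The desired inequality holds if $P_0<\delta kN$, and it also holds if at least $P_0/4$ light pairs succeed. Call the remaining case the \emph{bad event} of the configuration.

All points in the fibre of a light pair $(v,x)$ use the same map at stage $s$. Apart from $x$, they lie outside the part of $x$, so they are at distance at least $w_i$ from $x$. Thus the pair succeeds with probability at least $1-(r/4)(2/r)=1/2$.

A given map $h_{s,v,a}$ is used by at most $r^{s-1-b}$ fibres, and so by at most $gr^{s-1-b}\le r^{s-b}$ light pairs. The number of successes is therefore a sum of independent variables with values in $[0,r^{s-b}]$, and its mean is at least $P_0/2$. By the Chernoff bound, the bad event has probability at most $\exp(-\theta_N)$, where
\[
\theta_N=\frac{\delta kN}{16\,r^{s-b}}\ \ge\ \frac{\delta K^{i+2}N}{16}\ \ge\ 8\lambda^5K^{i+1}N.
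\]

\emph{Counting the bad events.} We cannot afford to specify the position of $A$ in $\F_2^n$. Instead, pick $z\in A$. We claim that the bad event is determined by
\begin{enumerate}
\item[(1)] the translate $A-z$, with its parts and marks, and
\item[(2)] the values $h(z)$, for all maps $h$ of stages $1,\dots,b$.
\end{enumerate}
Indeed, by linearity these data give $H_v^b(x)$ for all $v$ and all $x\in A$, where $x$ is identified by $x-z$. This is the address that $x$ uses in all of the stages $b+1,\dots,s$. Two points with the same address go through the same linear maps in these stages, so whether they collide depends only on their difference. This proves the assertion.

A vector of weight at most $K^{i+1}$ can be chosen in at most $(n+1)^{K^{i+1}}$ ways. So the logarithm of the number of choices for (1) is at most
\[
N\bigl(K^{i+1}\log(n+1)+\log(2g+1)\bigr)\le2\lambda^5K^{i+1}N\le\theta_N/4.
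\]
If $b=0$, there is nothing to specify in (2). Otherwise, the maps in (2) have addresses of length at most $b-B$, and so (2) consists of at most $cSkr^{b-B}$ bits. From $s\le2\lambda^2$ and $N\ge g^{s-L}$ we get
\[
r^s=g^s2^{7\lambda^2s}\le N2^{15\lambda^4},\qquad\text{while}\qquad r^B\ge2^{16\lambda^4}.
\]
Hence $r^{s-B}\le N/K$, and
\[
cSkr^{b-B}\le\frac{cS}{K}\cdot\frac{kN}{r^{s-b}}\le\theta_N/4.
\]
So the configurations of size $N$ have at most $2^{\theta_N/2}$ distinct bad events. As $\sum_{N\ge1}\exp(-\theta_N/2)<1$, some choice of the maps avoids all of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
For each schedule, choose the maps stage by stage using Claim~\ref{cl:step}. Given $T$, apply Claim~\ref{cl:structure}. Let $p_s$ be the average, over $v\in V_{L-1}$, of the number of marked $x$ that $H_v^s$ isolates in $A_s(x)$.

Each set of $\mathcal A_s$ is a configuration, whose parts are the sets of $\mathcal A_{s-1}$ inside it. Summing over these disjoint sets gives $p_s\ge p_{s-1}/4-\delta|T|$. Since $p_0\ge2^{-\lambda^2}|T|$ and $S\le2\lambda^2$,
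\[
p_S\ge\Bigl(2^{-5\lambda^2}-\tfrac43\delta\Bigr)|T|\ge\delta|T|.\qedhere
\]
\end{proof}

\subsection{A Shallow Formula for the Table Lookups}\label{sec:formula}

Fix the schemes of Lemma~\ref{lem:hash}. A \emph{table} $\tau$ is a schedule together with a seed $v\in V_{L-1}$, and we write $H_\tau$ for its map $H_v^S$. The table has a Boolean variable $\kappa_{\tau,y}$, called an \emph{entry}, for each $y\in(\F_2^c)^S$. Define
\[
\Phi(x,\kappa)=\bigoplus_\tau\kappa_{\tau,H_\tau(x)}.
\]
The \emph{width} of a set of entries is the largest number of them that belong to one table.

\begin{lemma}\label{lem:formula}
The function $\Phi$ has an alternating formula of depth $2\log n+\log R+O(\lambda^4)$ in which, for every fixed $x$, the value of each node depends only on a set of entries of width at most $1$.
\end{lemma}

\begin{proof}
We always build formulas for a function and for its complement together. The identity $A=(A\wedge A)\vee(A\wedge A)$ pads a formula to any larger even depth. Taking the XOR of $k$ functions adds $2\lceil\log k\rceil$ to the depth. Taking an arbitrary Boolean function of $c$ functions adds $2c$, by repeated use of the pattern $(A\wedge A')\vee(\neg A\wedge A'')$.

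We also need \emph{selection}. Given a level-$i$ map $h$ and formulas $G_u$ for $u\in\F_2^c$, we wish to compute $G_{h(x)}$. Take an alternating tree of depth $c$ (which is even), with leaves indexed by $u$. At leaf $u$, place
\[
(G_u\wedge p_u)\vee(q_u\wedge q_u).
\]
Here $p_u=1$ exactly when $h(x)=u$, and $q_u=1$ exactly when $h(x)\ne u$ and the lowest common ancestor of $u$ and $h(x)$ is an AND gate. A subtree hanging from the path to $h(x)$ then evaluates to $1$ below an AND gate, and to $0$ below an OR gate. So the output is $G_{h(x)}$. For fixed $x$, every new gate is either constant or equal to $G_{h(x)}$. The depth is at most
\[
c+2+\max\bigl\{\max_u\operatorname{depth}(G_u),\ 2c+2\lceil\log m_i\rceil\bigr\}.
\]

Fix a schedule. For $v\in V_{i_s}$ and $y\in(\F_2^c)^{s-1}$, let $F_{s,v,y}$ use the map $h_{s,v,(y_1,\dots,y_{b(s)})}$ to select among
\[
G_u=\begin{cases}
\text{the entry at position $yu$ in the table with seed $v$}&\text{if }s=S,\\
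F_{s+1,v,yu}&\text{if }s<S\text{ and }i_{s+1}=i_s,\\
\bigoplus_{j\in[K]}F_{s+1,vj,yu}&\text{if }s<S\text{ and }i_{s+1}=i_s+1.
\end{cases}
\]
We have $\lceil\log m_i\rceil\le\lceil\log n\rceil+(1-i)\log K$. By downward induction on $s$, the depth of $F_{s,v,y}$ is at most
\[
(S-s+1)(c+2)+2c+2\lceil\log n\rceil+2(1-i_s)\log K.
\]
Moreover,
\[
S(c+2)\le(\lambda+\lambda^{-3}\log R)(\lambda^3+7\lambda^2+2)=\log R+O(\lambda^4).
\]
Finally, $\Phi$ is the XOR of the functions $F_{1,v,\emptyset}$ over all schedules and all $v\in[M]$. This adds $O(\lambda^4)$ to the depth.

For fixed $x$, the function $F_{s,v,y}$ depends on one entry from each table of this schedule whose seed extends $v$, and on no other entry. Hence the operands of each XOR use disjoint sets of tables. Together with what we observed about selection, this gives the bound on the width.
\end{proof}

\subsection{From the Formula to a Solution of the SDFP}\label{sec:pseudo}

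The functional below is that of Grigoriev \cite{Gri} and Schoenebeck \cite{Sch}, with width in the place of degree. Measuring by width avoids losing a factor equal to the number of tables.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Take the least even $\lambda$ that is large enough for Section~\ref{sec:hash} and satisfies $\lambda^5\ge2\log(nD)$. Put $R=2D/\delta$. Then $nR\le2^{\lambda^5}$. For a large enough $C$, the formula of Lemma~\ref{lem:formula} has depth at most $d$, and we pad it to depth exactly $d$. Let $\Theta$ be its tree, where every leaf allows both constants, and a leaf that holds a literal of $x$ also allows that literal.

Let $E(x)$ be the set of entries $\kappa_{\tau,H_\tau(x)}$, and let $E(T)$ be the symmetric difference of the sets $E(x)$ for $x\in T$. A point that $H_\tau$ isolates in $T$ contributes an entry of table $\tau$ to $E(T)$. So Lemma~\ref{lem:hash} gives
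\begin{equation}\label{eq:expansion}
\wdt E(T)\ge\delta|T|\qquad\text{whenever }|T|\le R.
\end{equation}

Call a set $A$ of entries \emph{derivable} if $A=E(T)$ for some $T$ with $|T|\le R/2$. This $T$ is unique, by \eqref{eq:expansion}. Let $\chi_A(\kappa)\in\{\pm1\}$ be the parity character of $A$. Define a linear functional $\Psi$ on real functions of $\kappa$ by
\[
\Psi(\chi_A)=\begin{cases}\prod_{x\in T}(-1)^{f(x)}&\text{if $A=E(T)$ with $|T|\le R/2$},\\0&\text{if $A$ is not derivable.}\end{cases}
\]
Then $\Psi(1)=1$. Applying \eqref{eq:expansion} to $T\sd T'$, and using $D/\delta=R/2$, we obtain:
\begin{itemize}
\item[$(*)$] If $A$ and $A'$ are derivable and $\wdt(A\sd A')\le D$, then $A\sd A'$ is derivable, and $\Psi(\chi_{A\sd A'})=\Psi(\chi_A)\Psi(\chi_{A'})$.
\end{itemize}
Let $W_k$ be the span of the characters of sets of width at most $k$. Then $W_jW_k\subseteq W_{j+k}$.

\emph{Positivity.} For sets of width at most $D/2$, write $A\sim A'$ if $A\sd A'$ is derivable. By $(*)$ this is an equivalence relation. Choose a representative $A_0$ in each class, and put $\epsilon_A=\Psi(\chi_{A\sd A_0})$ for $A$ in that class. Then $\Psi(\chi_A\chi_{A'})$ equals $\epsilon_A\epsilon_{A'}$ if $A\sim A'$, and $0$ otherwise. So $\Psi(p^2)\ge0$ for all $p\in W_{D/2}$.

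\emph{The output.} Let $\wdt A\le D-1$. The set $E(x)$ is derivable and has width $1$. By $(*)$, $A$ is derivable if and only if $A\sd E(x)$ is, and in either case $\Psi(\chi_A\chi_{E(x)})=(-1)^{f(x)}\Psi(\chi_A)$. Since $\chi_{E(x)}=1-2\Phi(x,\cdot)$, it follows that
\begin{equation}\label{eq:output}
\Psi\bigl(p\cdot(\Phi(x,\cdot)-f(x))\bigr)=0\qquad\text{for all }p\in W_{D-1}.
\end{equation}

\emph{The pseudo-expectation.} Each value of $\kappa$ gives a labelling of $\Theta$. So each variable of $\Form(\Theta,f)$ becomes a function of $\kappa$, which lies in $W_1$ by Lemma~\ref{lem:formula}. Polynomials of degree $k$ become functions in $W_k$. Let $\pE$ be this substitution followed by $\Psi$. The output axioms are handled by \eqref{eq:output}, and all other axioms become the zero function. Hence $\pE$ is a degree-$D$ pseudo-expectation. For $\Form_d(f)$, set the additional $\Sel$ variables to $0$. This proves (a).

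For (b), let $p_1,p_2,\dots$ be the polynomials that replace the variables of the HQFP. The matrix $(\pE[p_ip_j])_{i,j}$ is positive semidefinite, so it is a Gram matrix, and it satisfies every equation of the HQFP.

The last statement is trivial if $2^{d-Cd^{4/5}}/n^2<2$. Otherwise, apply (a) with the largest even $D$ not exceeding this number, noting that $\log(nD)\le d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dls}]
Duplicate subformulas so that our formula fills the layers above the gadgets. Set the index bits of each gadget to choose the label of the corresponding leaf. These bits depend on at most one entry. For fixed $x$, so does every gate of the gadget. Thus all variables again become functions in $W_1$, and the same proof applies.
\end{proof}

\section{The No-Go Theorem Is Tight}\label{sec:converse}

\begin{theorem}\label{thm:converse}
Let $n$ be large and $2\le d\le n/2$. For more than half of all $f:\ZO^n\to\ZO$, and for every template $\Theta$ of depth at most $d$, the SoS degree of $\Form(\Theta,f)$ is $O\bigl(d^6(1+2^d/n^2)\bigr)$.
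\end{theorem}

\begin{corollary}\label{cor:optimal}
There is a constant $C'$ such that the following holds for large $n$ and even $D$ with $\log^7n\le D\le2^{n/4}$. For more than half of all $f$, and every protocol template $\Theta$ of depth at most $2\log n+\log D-C'\log\log(nD)$, the existence of a protocol for $\KW_f$ with structure $\Theta$ is expressed by an HQFP of degree $D$ over $\Form(\Theta,f)$ whose relaxation is infeasible.
\end{corollary}

\begin{proof}
Use a variable $u_p$ for each monomial $p$ of degree at most $D/2$. Require $u_1^2=1$, and $u_pu_{p'}=u_{p''}u_{p'''}$ whenever $pp'=p''p'''$. For each axiom $q$ and monomial $h$ with $\deg(hq)\le D$, write $hq=0$ as a linear equation in these products. This HQFP has degree $D$. Up to a global sign, its solutions are those of $\Form(\Theta,f)$. A solution of its relaxation gives a degree-$D$ pseudo-expectation, which Theorem~\ref{thm:converse} excludes when $C'$ is large enough.
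\end{proof}

For the rest of this section, $\Theta$ has depth at most $d$, $\pE$ is a degree-$D$ pseudo-expectation for $\Form(\Theta,f)$, and $s_t$ is the number of leaves below the node $t$.

\subsection{Khrapchenko's Bound in Low Degree}

For families of polynomials $U=(U_z)$ and $V=(V_z)$, indexed by $z\in\ZO^n$, define
\[
\|U\|^2=\E_z\,\pE[U_z^2],\qquad [U,V]=\sum_{i=1}^n\E_z\,\pE[U_zV_{z\oplus e_i}],
\]
where $z$ is uniform and $e_i$ is the $i$-th unit vector. Families are multiplied pointwise. Let $O^t=(\Out_z(t))_z$.

\begin{lemma}\label{lem:khr}
If $t$ has height at most $h$, the families $U,V$ have degree at most $k$, and $D\ge4(k+h+2)$, then
\[
[UO^t,\,V(1-O^t)]\le\sqrt{s_t}\;\|UO^t\|\,\|V(1-O^t)\|.
\]
\end{lemma}

\begin{proof}
Write $U'=UO^t$ and $V'=V(1-O^t)$. We use induction on $h$. If $t$ is a leaf, put $\sigma_a=\Sel(t,a)$, so that $[U',V']=\sum_a[\sigma_aU',\sigma_aV']$. By the leaf axioms, direction $i$ contributes to the term of $a$ only if $a$ is a literal of $x_i$. Two applications of Cauchy--Schwarz give
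\[
[U',V']\le\sum_a\|\sigma_aU'\|\,\|\sigma_aV'\|\le\|U'\|\,\|V'\|.
\]

If $t$ is an OR gate, put $X=UO^{t0}$ and $Y=U(1-O^{t0})O^{t1}$. Modulo the axioms, $U'=X+Y$, $XY=0$, and $V'=V'(1-O^{t0})=V'(1-O^{t1})$. The induction hypothesis, for families of degree $k+1$, gives
\[
[U',V']\le\bigl(\sqrt{s_{t0}}\,\|X\|+\sqrt{s_{t1}}\,\|Y\|\bigr)\|V'\|\le\sqrt{s_t}\,\|U'\|\,\|V'\|.
\]
For an AND gate, exchange $U$ with $V$ and each $O$ with $1-O$.
\end{proof}

When $f$ is parity, taking $U=V=1$ at the root gives $s_{\mathrm{root}}\ge n^2$. So Khrapchenko's bound has SoS degree $O(d)$.

We need a second-order version. Let $\Delta_i^t(z)=(\Out_z(t)-\Out_{z\oplus e_i}(t))^2$, and assume $D\ge4(d+4)$. For $U$ of degree at most $2$, the lemma and the AM--GM inequality give
\[
\sum_i\E_z\,\pE\bigl[U_zU_{z\oplus e_i}\Delta_i^t(z)\bigr]=2\,[UO^t,U(1-O^t)]\le\sqrt{s_t}\,\|U\|^2.
\]
Apply this at $t0$ with $U=\Delta_j^{t1}$, sum over $j$, and then apply it at $t1$ with $U=1$. The result is
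\begin{equation}\label{eq:second}
\sum_{i,j}\E_z\,\pE\bigl[\Delta_i^{t0}(z)\,\Delta_j^{t1}(z)\,\Delta_j^{t1}(z\oplus e_i)\bigr]\le\sqrt{s_{t0}s_{t1}}\le s_t/2.
\end{equation}

\subsection{Shrinkage in Low Degree}

Let $Q$ be a subcube of dimension $m$. A function on $Q$ is \emph{simple} if it is a constant or a literal. Let $\xi_t(Q)$ indicate that $(\Out_x(t))_{x\in Q}$ is not simple; it is a function of $2^m$ variables. In the next two lemmas we assume $D\ge C_0\,d\,2^m$, for a large absolute constant $C_0$.

We will use the following fact about leaves. Let $I$ be the indicator of an assignment to at most $D/2$ variables, and suppose that no simple function agrees with the values it gives to the variables $\Out_x(\ell)$, $x\in Q$, of a leaf $\ell$. The leaf axioms give $\pE[\Sel(\ell,a)I]=0$ for every $a$, and so $\pE[I]=0$. In particular, $\pE[\xi_\ell(Q)]=0$.

\begin{lemma}\label{lem:shrink}
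For a uniformly random $m$-dimensional subcube $Q$,
\[
\E_Q\sum_t\pE[\xi_t(Q)]\le\tfrac12(md/n)^2\,2^d.
\]
\end{lemma}

\begin{proof}
For a gate $t$, let $\eta_t(Q)$ indicate that its two children compute, on $Q$, literals of two different variables. The inequality $\xi_t\le\xi_{t0}+\xi_{t1}+\eta_t$ follows from the gate axioms and involves $3\cdot2^m$ variables, so it holds under $\pE$. Unfolding it gives $\sum_t\pE[\xi_t]\le d\sum_t\pE[\eta_t]$.

Let $J$ be the set of free coordinates of $Q$. On every Boolean assignment,
\[
\eta_t(Q)\le\sum_{i\ne j\in J}\ \E_{z\in Q}\ \Delta_i^{t0}(z)\,\Delta_j^{t1}(z)\,\Delta_j^{t1}(z\oplus e_i),
\]
so this also holds under $\pE$. A random point of a random $Q$ is uniform and independent of $J$, and $\Pr[i,j\in J]\le(m/n)^2$ for $i\neq j$. All terms in \eqref{eq:second} are non-negative, so $\E_Q\pE[\eta_t(Q)]\le(m/n)^2s_t/2$. Finally, the sum of $s_t$ over all gates is at most $d2^d$.
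\end{proof}

\begin{lemma}\label{lem:hard}
Let $1\le s\le2^m/m$ be an integer. If the restriction of $f$ to $Q$ has no formula of size at most $s$, then $\sum_t\pE[\xi_t(Q)]\ge s$.
\end{lemma}

\begin{proof}
We describe a decision tree that queries variables $\Out_x(t)$ with $x\in Q$. A node of $\Theta$ is \emph{exposed} once no simple function agrees with the values seen at that node. The decision tree stops and \emph{fails} if the answers violate an axiom or expose a leaf. Let $X$ be the set of nodes that are exposed together with all their ancestors. The \emph{frontier} consists of the $|X|+1$ highest nodes outside $X$.

While $|X|<s$, we perform the following round. At each frontier node, guess a simple function that agrees with the values seen there. With the gates of $X$, the guesses form a formula of size at most $s$, which differs from $f$ on some $x\in Q$. Query $\Out_x(\mathrm{root})$. Unless we fail, the answer differs from the value in the guessed formula. Whenever this happens at a node of $X$, query both children on $x$. Unless we fail, one of them also differs from its value in the guessed formula, and we move to it. After at most $2d+1$ queries, we have refuted the guess at a frontier node.

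The union of $X$ and the frontier only grows, and it has fewer than $2s$ nodes at the start of each round. There are $2m+2$ simple functions. So there are at most $2s(2m+2)$ rounds, and $O(d2^m)$ queries in total.

The indicators $I$ of the branches of the decision tree sum to $1$. Each has $\pE[I]\ge0$ and $\pE[I\xi_t]\ge0$. A failing branch has $\pE[I]=0$. Every other branch exposes at least $s$ nodes $t$, and $I\xi_t=I$ for each of them. Thus
\[
\sum_t\pE[\xi_t]=\sum_I\sum_t\pE[I\xi_t]\ge s\sum_I\pE[I]=s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $m$ be the least positive integer for which
\[
s:=\lfloor2^m/(10m)\rfloor>(md/n)^2\,2^d.
\]
Then $m\le d+O(\log d)\le n$, and by minimality $2^m=O(d^5(1+2^d/n^2))$. Also $m\ge6$, because $s\ge1$.

Formulas of size at most $s$ on $m$ variables compute at most $(8(2m+2))^s\le2^{5ms}\le2^{2^{m-1}}$ functions. So a random $f$ has such a formula on a given $Q$ with probability at most $2^{-32}$. By Markov's inequality, more than half of all $f$ satisfy the hypothesis of Lemma~\ref{lem:hard} on at least half of the subcubes.

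For such an $f$, a pseudo-expectation of degree at least $C_0d2^m$ would give $s/2\le\frac12(md/n)^22^d$, by the two lemmas. This contradicts the choice of $m$.
\end{proof}

\section{\texorpdfstring{$\gamma_2$}{gamma-2} Communication}\label{sec:gamma}

For $\gamma_2$ protocols we can reduce the error term of the no-go theorem to a constant, with an explicit protocol.

\subsection{Definition of the Model}

A \emph{$\gamma_2$ protocol} \cite[Section 4.1]{DLS} is a binary tree with vectors $\alpha_t(x)$ and $\beta_t(y)$ at each node. At the root, they all equal one unit vector $\psi$. At a node of Alice, $\alpha_t(x)$ is the sum of the orthogonal vectors $\alpha_{t0}(x)$ and $\alpha_{t1}(x)$, and both children inherit $\beta_t(y)$. Bob's nodes are symmetric. Each leaf $\ell$ has an output, and $\ip{\alpha_\ell(x)}{\beta_\ell(y)}=0$ whenever this output is wrong for $(x,y)$. The least depth is denoted $\GD$.

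An orthogonal decomposition into $h$ vectors is a message with $h$ values, and it costs depth $\lceil\log h\rceil$. Our lower bounds allow arbitrary outputs at the leaves. In our protocols the last message is the output, as \cite{DLS} requires.

The norm $\gamma_2(F)$ of a real matrix is the least $\gamma$ such that $F(x,y)=\ip{u_x}{v_y}$ for some vectors with $\|u_x\|\le1$ and $\|v_y\|\le\gamma$. We prove the following two theorems.

\begin{theorem}\label{thm:kw}
For every $f:\ZO^n\to\ZO$, the game $\KW_f$ has a two-round $\gamma_2$ protocol with $n(\lceil\pi^2n/4\rceil+1)$ leaves, and $\GD(\KW_f)\le2\lceil\log n\rceil+2$. When $f$ is parity, every $\gamma_2$ protocol for $\KW_f$ has at least $n^2$ leaves.
\end{theorem}

\begin{theorem}\label{thm:boolean}
Let $f:\mathcal X\times\mathcal Y\to\ZO$ be non-constant, let $F(x,y)=(-1)^{f(x,y)}$, and let $\gamma=\gamma_2(F)$. Then
\[
1+\lceil\log\gamma^2\rceil\le\GD(f)\le1+\lceil\log(\gamma^2+1)\rceil.
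\]
\end{theorem}

\subsection{Lower Bounds}

These are vector versions of the bounds of Khrapchenko \cite{Khr} and of Linial and Shraibman \cite{LS}. Let $\mathcal L$ be a set of nodes that meets each root-to-leaf path exactly once. By induction on the tree,
\[
\sum_{t\in\mathcal L}\ip{\alpha_t(x)}{\beta_t(y)}=1\qquad\text{and}\qquad\sum_{t\in\mathcal L}\|\alpha_t(x)\|^2\|\beta_t(y)\|^2=1.
\]
The first identity is \cite[Lemma 4.4]{DLS}, and the second uses Pythagoras' theorem. Given distributions $\mu,\nu$ on the two inputs, put $a_t=\E_\mu\|\alpha_t(x)\|^2$ and $b_t=\E_\nu\|\beta_t(y)\|^2$. The second identity and Cauchy--Schwarz give
\begin{equation}\label{eq:cut}
\sum_{t\in\mathcal L}\sqrt{a_tb_t}\le\sqrt{|\mathcal L|}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:kw}]
Let $\mu$ and $\nu$ be uniform on the strings of odd and even weight, and let $\mathcal L$ be the set of leaves. Write $i(\ell)$ for the output of $\ell$. The only correct output on $(x,x\oplus e_i)$ is $i$. Summing the first identity over $i$ gives
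\[
n=\sum_{\ell\in\mathcal L}\E_\mu\ip{\alpha_\ell(x)}{\beta_\ell(x\oplus e_{i(\ell)})}\le\sum_{\ell\in\mathcal L}\sqrt{a_\ell b_\ell}\le\sqrt{|\mathcal L|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:boolean}]
Extend a protocol of depth $d\ge1$ to a complete tree, using zero vectors. Let $\mathcal L$ be the set of nodes at depth $d-1$. The first identity shows that $F(x,y)=\sum_\ell\pm\ip{\alpha_\ell(x)}{\beta_\ell(y)}$, with signs given by the outputs of the leaves. By orthogonality, the two leaves below $t\in\mathcal L$ together contribute $\ip{u_t(x)}{v_t(y)}$, for vectors with the same norms as $\alpha_t(x)$ and $\beta_t(y)$.

After the entries are scaled by $\sqrt{\mu(x)\nu(y)}$, this contribution has trace norm at most $\sqrt{a_tb_t}$. Now $\gamma_2(F)$ is the maximum, over $\mu$ and $\nu$, of the trace norm of the matrix $\sqrt{\mu(x)\nu(y)}\,F(x,y)$ \cite{LSS}. So \eqref{eq:cut} gives $\gamma^2\le2^{d-1}$.
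\end{proof}

\subsection{Upper Bounds}

The next lemma generalizes the use of simplexes in the equality protocol of \cite[Theorem 4.8]{DLS}. An \emph{$h$-simplex} is a family of $h$ unit vectors with pairwise inner products $-1/(h-1)$. Its sum is zero.

\begin{lemma}\label{lem:two}
Consider a relation with $k$ outputs. Suppose that there are vectors $a(x)$ of norm at most $1$, and vectors $b_z(y)$ for the outputs $z$, such that:
\begin{enumerate}
\item for each $y$, the vectors $b_z(y)$ sum to zero, and their Gram matrix $G_y$ has norm at most $\Gamma^2$;
\item $\ip{a(x)}{b_z(y)}=-1/k$ whenever $z$ is wrong for $(x,y)$.
\end{enumerate}
Then, for every integer $h\ge\max\{2,k\Gamma^2+1\}$, the relation has a $\gamma_2$ protocol in which Alice sends one of $h$ messages and Bob replies with the output.
\end{lemma}

\begin{proof}
Make each $a(x)$ a unit vector using an extra coordinate. Let $J$ be the $k\times k$ all-ones matrix. The matrix $\frac1k(I-\frac1kJ)-\frac1{h-1}G_y$ is positive semidefinite and annihilates the all-ones vector. So it is the Gram matrix of vectors $c_z(y)$ with sum zero. Take an $h$-simplex $(\rho_m)$. In a direct sum of three spaces, set
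\begin{align*}
\alpha_m(x)&=\frac{\psi}{h}\ \oplus\ \frac{\sqrt{h-1}}{h}\,\rho_m\otimes a(x)\ \oplus\ 0,\\
\beta_{mz}(y)&=\frac{\psi}{k}\ \oplus\ \frac{1}{\sqrt{h-1}}\,\rho_m\otimes b_z(y)\ \oplus\ c_z(y).
\end{align*}
The vectors $\alpha_m(x)$ sum to $\psi$ and have Gram matrix $I/h$. For each $m$, the vectors $\beta_{mz}(y)$ sum to $\psi$ and have Gram matrix $I/k$. Finally,
\[
\ip{\alpha_m(x)}{\beta_{mz}(y)}=\frac1h\Bigl(\frac1k+\ip{a(x)}{b_z(y)}\Bigr),
\]
which vanishes when $z$ is wrong.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:boolean}]
Take an optimal factorization $F(x,y)=\ip{u_x}{v_y}$. Apply Lemma~\ref{lem:two} with $a(x)=u_x$, $b_z(y)=(-1)^zv_y/2$, $\Gamma^2=\gamma^2/2$ and $h=\lceil\gamma^2\rceil+1$.
\end{proof}

For $\KW_f$ we spread the answer evenly over the coordinates where $x$ and $y$ differ. The integral over rotations which does this is similar to the one that Ben Efraim and Lust-Piquard \cite{BL} use for Poincar\'e inequalities on the cube.

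\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:kw}]
For $\theta\in[0,\pi/4]$, define the unit vector
\[
\phi_\theta(x)=\bigotimes_{i=1}^n\bigl(\cos\theta,\ (-1)^{x_i}\sin\theta\bigr).
\]
Let $\phi_{\theta,z}(y)$ be $\phi_\theta(y)$ with its $z$-th factor replaced by the orthogonal vector $(\sin\theta,\,-(-1)^{y_z}\cos\theta)$. For fixed $\theta$ and $y$, these $n$ vectors are orthonormal. If $x$ and $y$ are at distance $w\ge1$, then
\[
\ip{\phi_\theta(x)}{\phi_{\theta,z}(y)}=\mathbf 1[x_z\ne y_z]\,\sin2\theta\,(\cos2\theta)^{w-1}.
\]
Regard $a(x)=\phi_\theta(x)$ and $\tilde b_z(y)=\frac\pi2\phi_{\theta,z}(y)$ as functions of $\theta$, with the inner product averaged over $[0,\pi/4]$. They span a finite-dimensional space, and
\[
\ip{a(x)}{\tilde b_z(y)}=\mathbf 1[x_z\ne y_z]\int_0^{\pi/4}2\sin2\theta\,(\cos2\theta)^{w-1}\,d\theta=\frac{\mathbf 1[x_z\ne y_z]}{w}.
\]
These numbers sum to $1$ over $z$. So the vectors $b_z=\tilde b_z-\frac1n\sum_{z'}\tilde b_{z'}$ satisfy Lemma~\ref{lem:two} with $k=n$ and $\Gamma=\pi/2$. Take $h=\lceil\pi^2n/4\rceil+1\le4n$.
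\end{proof}

\section{Quantum Lab Protocols}\label{sec:lab}

\subsection{Definition of the Model}

In a \emph{quantum lab protocol} \cite[Section 5.1]{DLS}, the state at the root is a fixed real unit vector $\psi$. The owner of a node chooses an orthogonal projection $P$, which may depend on that player's input. The states at the two children are obtained by applying $P$ and $I-P$. At a leaf whose output is wrong, the state must be zero.

Alice can split the state as $\sum_m\psi_m(x,y)$, with $h$ outcomes, whenever $\psi_m(x,y)\perp\psi_{m'}(x,y')$ for all $m\ne m'$ and all $x,y,y'$. This takes $\lceil\log h\rceil$ binary measurements. The same holds for Bob.

\subsection{An Upper Bound for Any Number of Outputs}

\begin{theorem}
Every $f:\mathcal X\times\mathcal Y\to\ZO^k$ has a three-round quantum lab protocol with $2k+2$ measurements.
\end{theorem}

\begin{proof}
Let $\psi$, the $e_x$ and the $e_y$ be orthonormal. As in \cite{DLS}, Bob first splits $\psi$ into $\frac12(\psi\pm e_y)$. For either outcome, the resulting states $\phi_y$ satisfy $\ip{\phi_y}{\phi_{y'}}=\frac14(1+\mathbf 1[y=y'])$.

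Put $h=2^{k+1}-1$. Take an $h$-simplex $(\rho_m)$, and a $2^k$-simplex $(\sigma_z)$ indexed by the outputs. Define
\[
\zeta(x,y)=\tfrac12\bigl(e_x\oplus(e_y\otimes\sigma_{f(x,y)})\bigr),\qquad
\psi_m(x,y)=\frac{\phi_y}{h}\ \oplus\ \frac{\sqrt{h-1}}{h}\,\rho_m\otimes\zeta(x,y).
\]
The vectors $\psi_m(x,y)$ sum to $\phi_y$. Since $\ip{\zeta(x,y)}{\zeta(x,y')}=\ip{\phi_y}{\phi_{y'}}$, we have $\psi_m(x,y)\perp\psi_{m'}(x,y')$ for $m\ne m'$. So Alice can make this split with $k+1$ measurements. If $f(x,y)\ne f(x',y)$, then
\[
\ip{\psi_m(x,y)}{\psi_m(x',y)}=\frac1{h^2}\Bigl(\frac12-\frac{h-1}{4(2^k-1)}\Bigr)=0.
\]
Hence Bob can read $f(x,y)$ with $k$ further measurements.
\end{proof}

\subsection{Three Measurements Are Not Enough}

\begin{theorem}
For large $n$, every quantum lab protocol for the inner product $x\cdot y$ over $\F_2^n$ has depth at least $4$. This holds even when the order of the players depends on the outcomes.
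\end{theorem}

\begin{proof}
Suppose that depth $3$ suffices. Complete the tree with trivial measurements. By symmetry, assume that Bob owns the root. At one of its children $t$, the states $\phi_y$ satisfy $\E_y\|\phi_y\|^2\ge\frac12$, for uniform $y$. Since $\ip{\phi_y}{\psi}=\|\phi_y\|^2$, the mean $\phi=\E_y\phi_y$ has norm at least $\frac12$.

If Alice owns a node of depth $2$, its states on $(x,y)$ and $(x,y')$ are orthogonal whenever $x\cdot y\ne x\cdot y'$, because at each of the two leaves one of them must vanish. The symmetric statement holds for Bob. We also use that a family $(v_y)$ of vectors of norm at most $1$ has mean of norm $o(1)$ if its members with $y\ne0$ are pairwise orthogonal.

Suppose first that Bob owns $t$. At each child of $t$, the state $v_y$ does not depend on $x$. If Alice owns that child, the $v_y$ are pairwise orthogonal. If Bob owns it, then $v_y=0$ for $y\ne0$. Adding over the two children gives $\|\phi\|=o(1)$, a contradiction.

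So Alice owns $t$, and she uses projections $P_x$ and $I-P_x$. If she also owns the child reached by $I-P_x$, orthogonality gives
\[
\|(I-P_x)\phi\|=\|(I-P_x)\,\E_y(-1)^{x\cdot y}\phi_y\|.
\]
By Parseval's identity, it follows that
\begin{equation}\label{eq:lab}
\E_x\|(I-P_x)\phi\|^2\le2^{-n}.
\end{equation}
There are three cases.

\emph{Alice owns both children.} Then \eqref{eq:lab} holds for $P_x$ as well, and $\|\phi\|=o(1)$.

\emph{Bob owns both children.} Let $R_x=2P_x-I$, which is an isometry. If $x\cdot y\ne x'\cdot y$, adding the two orthogonality relations gives $\ip{R_x\phi_y}{R_{x'}\phi_y}=-\|\phi_y\|^2$. So $R_x\phi_y=(-1)^{x\cdot y}R_0\phi_y$ for $y\ne0$. For distinct non-zero $y,y'$, we get $\ip{\phi_y}{\phi_{y'}}=(-1)^{x\cdot(y+y')}\ip{\phi_y}{\phi_{y'}}$ for every $x$. These states are therefore orthogonal, and again $\|\phi\|=o(1)$.

\emph{Each owns one child.} Say that Bob owns the child reached by $P_x$. Let $\bar P=\E_xP_x$ and $Z=2\bar P^2-\bar P$. The spectrum of $Z$ lies in $[-\frac18,1]$. For $y\ne0$, the averages of $P_x\phi_y$ over $x\cdot y=0$ and over $x\cdot y=1$ are orthogonal, so
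\[
2\|\bar P\phi_y\|^2\le\E_x\|P_x\phi_y\|^2=\ip{\phi_y}{\bar P\phi_y}.
\]
That is, $\ip{\phi_y}{Z\phi_y}\le0$. On the other hand, \eqref{eq:lab} gives $\|\bar P\phi-\phi\|=o(1)$. Therefore
\[
2^{-n}\ge\E_y\ip{\phi_y}{Z\phi_y}=\ip{\phi}{Z\phi}+\E_y\ip{\phi_y-\phi}{Z(\phi_y-\phi)}\ge\tfrac14-\tfrac18-o(1),
\]
which is false for large $n$.
\end{proof}

\phantomsection
\end{document}
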